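\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{pifont}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eqx}{\textrm{EQx}}
\newcommand{\efx}{\textrm{EFx}}
\newcommand{\alloc}{\mathcal{A}}
\newcommand{\cmark}{\ding{51}}
\newcommand{\xmark}{\ding{55}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{\bfseries Equitability up to Any Item for Goods and Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An allocation of indivisible items is equitable up to any item (EQx) if an agent who gives up any one of her goods becomes a poorest agent, and an agent relieved of any one of her chores becomes a richest agent. Barman, Bhaskar, Pandit, and Pyne proved that EQx allocations exist when all items are goods or all items are chores. They asked whether existence persists under additive valuations when both kinds of items are present and the agents agree on which is which.

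We answer this question affirmatively for any number of agents, and we study the limits of the guarantee when an agent's value is a benefit from her goods minus a cost of her chores. (1) EQx allocations exist whenever the benefits and costs are submodular and weakly well-layered, a class that contains the additive, budget-additive, and gross substitutes functions. Neither hypothesis can be dropped, even for a single function of a single agent. (2) For arbitrary monotone benefits and costs, EQx allocations exist if there are two agents or if there is one chore, and they can fail to exist with three identical agents and two chores. (3) If chores can affect the value of goods, existence fails already for two identical agents and three items.
\end{abstract}

\section{Introduction}
Suppose that indivisible items are to be divided among agents with different valuations. Some items are \emph{goods}, which every agent welcomes, and the others are \emph{chores}, which every agent would rather avoid. An estate with both assets and debts is a standard example. Such valuations are called \emph{objective}: the agents may disagree about how much an item matters, but they agree on its sign.

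Equitability~\cite{DS61} asks that all agents obtain the same value from their own bundles. Indivisibility usually rules this out, and a demanding substitute is \emph{equitability up to any item} (\eqx{}). It tolerates a gap between two agents only if deleting any one good of the richer agent would close the gap, and so would deleting any one chore of the poorer agent.

Under additive valuations, \eqx{} allocations exist for goods alone~\cite{GMT14} and for chores alone~\cite{FSVX20}. Barman, Bhaskar, Pandit, and Pyne~\cite{BBPP24} extended both results to all monotone valuations. They also showed that existence can fail when two additive agents disagree on the signs of the items. For additive objective valuations, they proved existence for two agents, for identically valued chores (or goods), and for a single chore (or good). The general case is the first open question of their paper.

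This paper resolves that question. It then takes up the natural common generalization of the additive and the monotone guarantees, namely that \eqx{} allocations exist under all objective valuations. This stronger statement turns out to be false, even when goods and chores do not interact.

\subsection{Our Results and Techniques}
We call a valuation \emph{separable} if it is a monotone benefit function of the goods minus a monotone cost function of the chores. Additive objective valuations and monotone valuations are both separable. Table~\ref{table:results} lists our results.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|p{5.4cm}||p{6.4cm}|p{2.8cm}|}
\hline
Valuations & Setting & Existence \\
\hline\hline
Additive objective & Any number of agents & \cmark\ Corollary~\ref{cor:additive} \\
\hline
Separable, with submodular and & Any number of agents & \cmark\ Theorem~\ref{thm:main} \\
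weakly well-layered parts & Either hypothesis dropped for one part & \xmark\ Theorem~\ref{thm:tight} \\
\hline
Separable, with arbitrary & Two agents & \cmark\ Theorem~\ref{thm:two} \\
monotone parts & A single chore or a single good & \cmark\ Theorem~\ref{thm:single} \\
 & $n \ge 3$ identical agents, two chores & \xmark\ Theorem~\ref{thm:identical} \\
\hline
Objective, not separable & Two identical agents, a single chore & \xmark\ Theorem~\ref{thm:nonsep} \\
\hline
\end{tabular}
\caption{Existence of \eqx{} allocations.}
\label{table:results}
\end{table}

\begin{itemize}
\item \eqx{} allocations exist whenever all benefit and cost functions are submodular and weakly well-layered (Theorem~\ref{thm:main}). In particular, they exist under additive objective valuations (Corollary~\ref{cor:additive}).

\item For arbitrary monotone benefits and costs, \eqx{} allocations exist for two agents (Theorem~\ref{thm:two}). For any number of agents and a single chore, they exist and can be found in pseudo-polynomial time (Theorem~\ref{thm:single}). The latter result contains both the monotone and the single-chore guarantees of~\cite{BBPP24}.

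\item The hypotheses of these theorems are needed. Three agents and two chores defeat arbitrary separable valuations (Theorem~\ref{thm:identical}). A single nonadditive benefit function can destroy existence if it is only submodular, or only weakly well-layered (Theorem~\ref{thm:tight}). Without separability, two agents and one chore suffice for a counterexample (Theorem~\ref{thm:nonsep}).
\end{itemize}

The difficulty with mixed instances is that the two kinds of items undo each other's progress. Giving a good to a poorest agent can raise the maximum value, which forces other agents to return chores. Their values then rise, which can force them to return goods as well. We therefore measure progress by the \emph{sizes} of the assigned items, where the size of an item is its absolute marginal value to its owner. The key observation is that after an item of size $s$ is assigned, \eqx{} can be restored by returning only items of size strictly less than $s$. Under additive valuations, the sorted list of sizes thus increases lexicographically. A majorization argument carries this beyond additivity.

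The resulting algorithm runs in polynomial time when the number of distinct sizes is constant. We do not obtain a polynomial, or even a pseudo-polynomial, bound for general additive valuations.

\subsection{Additional Related Work}
Later work on mixed instances has mostly addressed weaker notions. Hosseini and Sethia~\cite{HS25} obtained equitability up to \emph{one} item (EQ1) under additive objective valuations, and Hosseini et al.~\cite{HHSY25} obtained EQ1 for several nonadditive classes. The closest general result is due to Bil\`o, Loebl, and Vinci~\cite{BLV25}. For objective valuations, they guarantee each agent either the goods half or the chores half of the \eqx{} condition. Here we guarantee both halves at once.\footnote{B\'erczi et al.~\cite{BBB20} remark, without proof, that the algorithms of~\cite{GMT14,FSVX20} can be combined for mixed items. Running one after the other does not suffice. For two identical additive agents, items of values $1$, $1$, $-10$ defeat allocating the goods first, and the negated instance defeats the other order.}

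For identical valuations, \eqx{} is the same as envy-freeness up to any item (\efx{}). Aziz and Rey~\cite{AR20} settled the identical additive case by assigning items in decreasing order of absolute value, and the two-agent algorithm of~\cite{BBPP24} also favors large items. Our potential builds on this idea. Maintaining a fair partial allocation by returning items to an unassigned pool is an established technique~\cite{CKMS21}, and our algorithm is modeled on the Add-and-Fix procedure of~\cite{BNV23,BBPP24}.

B\'erczi et al.~\cite{BBB20} gave two identical agents with no \efx{} allocation. In their example an item changes sign with the bundle, whereas all our examples are objective. Chen and Liu~\cite{CL20} proved existence for identical objective valuations under a different notion, in which a chore is copied into the other agent's bundle, so our examples do not conflict with their theorem. For nonidentical agents, \efx{} can fail even for additive chores~\cite{HT26} and for submodular goods~\cite{AMM26}.

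\section{Notation and Preliminaries}
There are $n$ agents, $N=\{1,\dots,n\}$, and a set $M$ of $m \ge 1$ items, partitioned into goods $G$ and chores $C$. Agent $i$ has a valuation $v_i:2^M\to\mathbb{Z}$ with $v_i(\emptyset)=0$, accessed through a value oracle. We abbreviate $S\cup\{x\}$ and $S\setminus\{x\}$ to $S\cup x$ and $S\setminus x$. All valuations in this paper are \emph{objective}: $v_i(S\cup g)\ge v_i(S)\ge v_i(S\cup c)$ for all $i \in N$, $S\subseteq M$, $g\in G$, and $c\in C$.

\begin{definition}
The valuations are \emph{separable} if $v_i(S)=b_i(S\cap G)-d_i(S\cap C)$ for all $i$ and $S$, where the \emph{benefit} $b_i:2^G\to\mathbb{Z}_{\ge0}$ and the \emph{cost} $d_i:2^C\to\mathbb{Z}_{\ge0}$ are monotone nondecreasing and vanish on the empty set.
\end{definition}

A set function $f$ is \emph{submodular} if $f(T\cup x)-f(T)\ge f(S\cup x)-f(S)$ whenever $T\subseteq S$ and $x\notin S$. A \emph{greedy order} of a set $S$ is an ordering $x_1,\dots,x_k$ of its items in which each $x_j$ maximizes $f(\{x_1,\dots,x_{j-1}\}\cup x)$ over the items $x \in S$ not listed earlier. We call $x_k$ a \emph{last item} of $S$.

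\begin{definition}[\cite{GHH23}]
\label{def:wwl}
A set function $f$ is \emph{weakly well-layered} if, for every set $S$, every greedy order $x_1,\dots,x_k$ of $S$, and every $j\le k$, the prefix $\{x_1,\dots,x_j\}$ maximizes $f$ among the $j$-element subsets of $S$.
\end{definition}

Additive, budget-additive, and gross substitutes functions are submodular, and they are also weakly well-layered~\cite{GHH23}.

\paragraph*{Equitability.} A \emph{partial allocation} $\alloc=(A_1,\dots,A_n)$ consists of pairwise disjoint bundles. It is an \emph{allocation} if the bundles cover $M$. The value of agent $i$ is $v_i(A_i)$, and the agents of minimum and maximum value are called \emph{poorest} and \emph{richest}. A partial allocation is \eqx{} if, for all agents $i$ and $j$,
\begin{align}
v_i(A_i\setminus g)&\le v_j(A_j) \qquad\text{for every } g\in A_i\cap G, \label{eq:goods}\\
v_i(A_i\setminus c)&\ge v_j(A_j) \qquad\text{for every } c\in A_i\cap C. \label{eq:chores}
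\end{align}
Both conditions hold automatically for $i=j$. A failure of~\eqref{eq:goods} is a \emph{goods violation}, and a failure of~\eqref{eq:chores} is a \emph{chores violation}. As in~\cite{BBPP24}, items of zero marginal value are not exempt.\footnote{Each item is tested in its one role, as a good or as a chore. If an item of zero marginal value is tested in both roles, as in~\cite{BLV25}, then existence already fails for two agents and two items of values $1$ and $0$; see~\cite{BBB20}.}

The following perturbation removes zero marginal values.

\begin{claim}
\label{claim:perturb}
Let $v_i'(S)=(2m+1)\,v_i(S)+|S\cap G|-|S\cap C|$. An allocation that is \eqx{} for the valuations $v_i'$ is also \eqx{} for the valuations $v_i$.
\end{claim}
\begin{proof}
If $v_i'(S)\le v_j'(T)$, then $(2m+1)\big(v_i(S)-v_j(T)\big)\le 2m$. Integrality gives $v_i(S)\le v_j(T)$.
\end{proof}

If the $v_i$ are separable, then the $v_i'$ are separable with strictly increasing benefits and costs.

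\section{Submodular and Weakly Well-Layered Valuations}
\label{sec:main}

This section proves our main result.

\begin{theorem}
\label{thm:main}
Consider any instance with separable valuations in which every benefit function and every cost function is submodular and weakly well-layered. Then Algorithm~\ref{alg:trim} terminates and returns an \eqx{} allocation.
\end{theorem}

\begin{corollary}
\label{cor:additive}
Every instance with additive objective valuations admits an \eqx{} allocation.
\end{corollary}

For integers $L\le U$, call the bundle $A_i$ \emph{$[L,U]$-tight} if
\[
L\le v_i(A_i)\le U,\qquad
v_i(A_i\setminus g)\le L\ \text{ for all } g\in A_i\cap G,\qquad
v_i(A_i\setminus c)\ge U\ \text{ for all } c\in A_i\cap C.
\]
If all bundles are tight for a common interval, then the partial allocation is \eqx{}. Conversely, in an \eqx{} partial allocation, all bundles are tight for the interval between the minimum and the maximum value.

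Each iteration of Algorithm~\ref{alg:trim} has two phases. The Add phase gives an unassigned good to a poorest agent, or an unassigned chore to a richest agent, and enlarges the interval $[L,U]$ if her new value lies outside it. The Trim phase keeps the interval fixed and unassigns items until every bundle is tight. In contrast to Add-and-Fix, any agent may lose items, and she may lose items of both kinds.

\begin{algorithm}[ht]
\caption{Add-and-Trim}
\label{alg:trim}
\textbf{Input}: Separable valuations with submodular, weakly well-layered benefits and costs.\\
\textbf{Output}: \eqx{} allocation $\alloc$.
\begin{algorithmic}[1]
\STATE Set $A_i\gets\emptyset$ for every agent $i$.
\WHILE{some item $x$ is unassigned}
  \STATE Set $L\gets\min_i v_i(A_i)$ and $U\gets\max_i v_i(A_i)$.
  \IF[Add phase]{$x\in G$}
    \STATE Choose a poorest agent $p$. Set $A_p\gets A_p\cup x$, and then $U\gets\max\{U,v_p(A_p)\}$.
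  \ELSE
    \STATE Choose a richest agent $r$. Set $A_r\gets A_r\cup x$, and then $L\gets\min\{L,v_r(A_r)\}$.
  \ENDIF
  \WHILE[Trim phase]{some bundle $A_i$ is not $[L,U]$-tight}
    \IF{$v_i(A_i\setminus g)>L$ for some $g\in A_i\cap G$}
      \STATE Unassign a last item of $A_i\cap G$ with respect to $b_i$. \label{line:good}
    \ELSE
      \STATE Unassign a last item of $A_i\cap C$ with respect to $d_i$. \label{line:chore}
    \ENDIF
  \ENDWHILE
\ENDWHILE
\RETURN $\alloc=(A_1,\dots,A_n)$.
\end{algorithmic}
\end{algorithm}

\subsection{The Potential Function}
Let $f$ be one of the benefit or cost functions, and let $S$ be a set in its domain. Define
\[
w_j(S)=\max\{f(T): T\subseteq S,\ |T|=j\},\qquad
\delta_j(S)=w_j(S)-w_{j-1}(S),\qquad
\Psi_f(S)=\sum_{j=1}^{|S|}(m+1)^{\delta_j(S)}.
\]
If $f$ is additive, the numbers $\delta_j(S)$ are just the values of the items of $S$ in decreasing order, and the next lemma is immediate.

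\begin{lemma}
\label{lem:potential}
Let $f$ be monotone, submodular, and weakly well-layered.
\begin{itemize}
\item[(i)] If $y$ is a last item of $S$, then $f(S\setminus y)\ge f(S\setminus y')$ for all $y'\in S$, and
\[
\Psi_f(S\setminus y)=\Psi_f(S)-(m+1)^{f(S)-f(S\setminus y)}.
\]
\item[(ii)] If $x\notin S$, then $\Psi_f(S\cup x)\ge\Psi_f(S)+(m+1)^{f(S\cup x)-f(S)}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_k$ be a greedy order of $S$, and write $S_j=\{x_1,\dots,x_j\}$. By Definition~\ref{def:wwl}, we have $w_j(S)=f(S_j)$ for all $j$.

For (i), take the order to end in $x_k=y$. Then $f(S\setminus y)=w_{k-1}(S)$, which is the first assertion. For $j<k$, the optimal set $S_j$ lies in $S\setminus y$, so $w_j(S\setminus y)=w_j(S)$. Hence deleting $y$ removes exactly the last term of $\Psi_f(S)$, whose exponent is $\delta_k(S)=f(S)-f(S\setminus y)$.

For (ii), first note that submodularity and the greedy choice give, for $1 \le j<k$,
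\[
\delta_{j+1}(S)=f(S_j\cup x_{j+1})-f(S_j)\le f(S_{j-1}\cup x_{j+1})-f(S_{j-1})\le\delta_j(S).
\]
Thus the sequence $(\delta_j(S))_j$ is nonincreasing, and the same holds for $S\cup x$.

Put $s=f(S\cup x)-f(S)$, and let $z_1\ge\dots\ge z_{k+1}$ be the numbers $\delta_1(S),\dots,\delta_k(S),s$ in sorted order. Each partial sum $z_1+\dots+z_j$ equals $w_j(S)$ or $w_{j-1}(S)+s$. The first quantity is clearly at most $w_j(S\cup x)$. So is the second, since submodularity gives $f(S_{j-1}\cup x)\ge f(S_{j-1})+s$. Therefore
\[
z_1+\dots+z_j\le\delta_1(S\cup x)+\dots+\delta_j(S\cup x)\qquad\text{for } 1\le j\le k+1,
\]
and for $j=k+1$ both sides equal $f(S\cup x)$. In other words, the nonincreasing sequence $(\delta_j(S\cup x))_j$ majorizes $(z_j)_j$. Karamata's inequality (see~\cite{HLP52}) states that, in this situation, $\sum_j\varphi(\delta_j(S\cup x))\ge\sum_j\varphi(z_j)$ for every convex function $\varphi$. Taking $\varphi(t)=(m+1)^t$ proves (ii).
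\end{proof}

The potential of a partial allocation is
\[
\Psi(\alloc)=\sum_{i\in N}\Big(\Psi_{b_i}(A_i\cap G)+\Psi_{d_i}(A_i\cap C)\Big).
\]

\subsection{Analysis of the Algorithm}
When an item is added to or removed from a bundle, its \emph{size} is the absolute change in the value of the agent concerned. By separability, this is the item's marginal benefit or marginal cost at that moment. An \emph{iteration} means an iteration of the outer loop.

\begin{claim}
\label{claim:iteration}
Suppose that an iteration starts from an \eqx{} partial allocation and adds an item of size $s$. Then it ends with an \eqx{} partial allocation, and every item that it removes has size less than $s$.
\end{claim}
\begin{proof}
Negating all valuations and exchanging the roles of $G$ and $C$ preserves the hypotheses, the \eqx{} conditions, and the algorithm. So we may assume that the added item is a good, given to a poorest agent $p$. Let $[L,U_0]$ be the interval before the addition. All bundles were then $[L,U_0]$-tight. The addition raises the value of $p$ from $L$ to $L+s$, and the Trim phase uses $U=\max\{U_0,L+s\}$.

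We first show that all values stay in $[L,U]$ during the Trim phase. This is true when the phase begins. If Line~\ref{line:good} removes a good $g^*$ because of a good $g$, then Lemma~\ref{lem:potential}(i) gives
\begin{equation}
L<v_i(A_i\setminus g)\le v_i(A_i\setminus g^*)\le v_i(A_i)\le U. \label{eq:trimgood}
\end{equation}
If Line~\ref{line:chore} is reached, then tightness must fail because some chore $c\in A_i$ has $v_i(A_i\setminus c)<U$. For the removed chore $c^*$, Lemma~\ref{lem:potential}(i) gives
\begin{equation}
L\le v_i(A_i)\le v_i(A_i\setminus c^*)\le v_i(A_i\setminus c)<U. \label{eq:trimchore}
\end{equation}
So the values remain in $[L,U]$. Each step unassigns an item, so the phase ends. At that point all bundles are $[L,U]$-tight, and the partial allocation is \eqx{}. It remains to bound the sizes.

\medskip\noindent
{\it Case {\rm I}: $L+s\ge U_0$.} Here $U-L=s$. By~\eqref{eq:trimgood} and~\eqref{eq:trimchore}, every removed item has size less than $U-L$.

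\medskip\noindent
{\it Case {\rm II}: $L+s<U_0$.} The interval has not changed, so every bundle other than $A_p$ is still tight and is left alone. Before the addition, $p$ had value $L$ and a tight bundle. Hence each of her chores had marginal cost at least $U-L$. By separability, changes to her goods do not alter these marginal costs. Her value stays at least $L$, so deleting a chore would always bring her to at least $U$. Thus only goods are removed from $A_p$, and her value stays at most $L+s$. By~\eqref{eq:trimgood}, each removal leaves her strictly above $L$, so each removed good has size less than $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The empty partial allocation is \eqx{}. By Claim~\ref{claim:iteration}, the partial allocation is \eqx{} after every iteration.

Consider an iteration that adds an item of size $s$. By Lemma~\ref{lem:potential}(ii), the addition increases $\Psi$ by at least $(m+1)^s$. At most $m$ items are then removed, and each has size at most $s-1$ by Claim~\ref{claim:iteration} and integrality. By Lemma~\ref{lem:potential}(i), the net change in $\Psi$ is at least
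\[
(m+1)^s-m\,(m+1)^{s-1}>0.
\]
There are finitely many partial allocations, so the algorithm terminates. It stops only when every item is assigned.
\end{proof}

\begin{corollary}
\label{cor:few}
If the marginal values of all the benefit and cost functions in Theorem~\ref{thm:main} lie in a set of $K$ numbers, then Algorithm~\ref{alg:trim} runs in time $(m+1)^K$ times a polynomial in the input size.
\end{corollary}
\begin{proof}
The potential is a sum of at most $m$ terms, and each exponent is a marginal value. So $\Psi$ takes at most $(m+1)^K$ values, which bounds the number of iterations. Each iteration takes polynomial time.
\end{proof}

\section{Arbitrary Monotone Benefits and Costs}
\label{sec:monotone}

We now keep separability and impose nothing else on the benefit and cost functions. By Claim~\ref{claim:perturb}, we may assume throughout this section that they are strictly increasing.

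\subsection{Two Agents}
For two agents, we divide the goods in response to the chores, and the chores in response to the goods. The next lemma shows that these responses can be chosen monotonically. Its stability assertion is the familiar max-min argument of~\cite{PR20,FSVX19}.

Let $f_1,f_2$ be strictly increasing set functions on a finite set $E$. For $X\subseteq E$, write $\overline X=E\setminus X$ and $\Delta(X)=f_1(X)-f_2(\overline X)$. For an integer $t$, call $X$ \emph{$t$-stable} if
\[
f_1(X\setminus x)-t\le f_2(\overline X)\ \text{ for all } x\in X,
\qquad
f_2(\overline X\setminus x)\le f_1(X)-t\ \text{ for all } x\in\overline X.
\]

\begin{lemma}
\label{lem:monotone}
One can choose a $t$-stable set $X(t)$ for every integer $t$ so that $\Delta(X(t))$ is nondecreasing in $t$.
\end{lemma}
\begin{proof}
Among the pairs $(f_1(X),f_2(\overline X))$, list the Pareto undominated ones as $(\alpha_1,\beta_1),\dots,(\alpha_q,\beta_q)$, where $\alpha_1<\dots<\alpha_q$ and $\beta_1>\dots>\beta_q$. Fix a set $X_j$ attaining the $j$th pair. Let $j(t)$ be the largest index that maximizes $\min\{\alpha_j-t,\beta_j\}$, and put $X(t)=X_{j(t)}$.

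The set $X=X(t)$ maximizes $\mu(X)=\min\{f_1(X)-t,f_2(\overline X)\}$ over all subsets of $E$. If $f_1(X\setminus x)-t>f_2(\overline X)$ for some $x\in X$, then strict monotonicity gives $\mu(X\setminus x)>f_2(\overline X)\ge\mu(X)$. If $f_2(\overline X\setminus x)>f_1(X)-t$ for some $x\in\overline X$, then likewise $\mu(X\cup x)>f_1(X)-t\ge\mu(X)$. Both are impossible, so $X(t)$ is $t$-stable.

Since $\alpha_j-\beta_j$ increases with $j$, it remains to show that $j(t)$ is nondecreasing. Suppose that $t<t'$ and $j=j(t)>j'=j(t')$. As $j'$ is the largest maximizer for $t'$,
\[
\min\{\alpha_j-t',\beta_j\}<\min\{\alpha_{j'}-t',\beta_{j'}\}.
\]
Because $\alpha_j>\alpha_{j'}$, the left side must equal $\beta_j$. Hence $\min\{\alpha_j-t,\beta_j\}\le\beta_j<\min\{\alpha_{j'}-t,\beta_{j'}\}$, which contradicts the choice of $j$.
\end{proof}

\begin{theorem}
\label{thm:two}
Every instance with two agents and separable valuations admits an \eqx{} allocation.
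\end{theorem}
\begin{proof}
Suppose that agent $1$ receives goods $X\subseteq G$ and chores $Y\subseteq C$, and agent $2$ receives the rest. Put
\[
\Delta_G(X)=b_1(X)-b_2(G\setminus X),\qquad \Delta_C(Y)=d_1(Y)-d_2(C\setminus Y).
\]
After rearranging, condition~\eqref{eq:goods} says exactly that $X$ is $\Delta_C(Y)$-stable for $(b_1,b_2)$. Similarly, condition~\eqref{eq:chores} says exactly that $Y$ is $\Delta_G(X)$-stable for $(d_1,d_2)$.

Let $X(\cdot)$ and $Y(\cdot)$ be the choices that Lemma~\ref{lem:monotone} provides for $(b_1,b_2)$ and $(d_1,d_2)$. The map
\[
F(t)=\Delta_C\Big(Y\big(\Delta_G(X(t))\big)\Big)
\]
is nondecreasing and has finite range. So the sequence $0,F(0),F(F(0)),\dots$ is monotone and reaches a fixed point $t^*$. Take $X^*=X(t^*)$ and $Y^*=Y(\Delta_G(X^*))$. Then $\Delta_C(Y^*)=t^*$, and both stability conditions hold.
\end{proof}

\subsection{A Single Chore}
The next proof uses the cutoff value that~\cite{BBPP24} introduced for additive valuations with one chore. That argument turns out not to need additivity of the goods.

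\begin{theorem}
\label{thm:single}
Every instance with separable valuations and a single chore admits an \eqx{} allocation, and one can be computed in pseudo-polynomial time. The same holds for instances with a single good.
\end{theorem}
\begin{proof}
By negation, it suffices to treat $C=\{c\}$. Call a partial allocation \emph{admissible} if it assigns $c$ and has no goods violation. For example, we may assign $c$ and nothing else. If agent $k$ holds $c$, the \emph{cutoff} is $z=v_k(A_k\setminus c)$. We show that an admissible partial allocation that is not an \eqx{} allocation can be changed into an admissible one for which the pair $\big(z,\sum_i v_i(A_i)\big)$ is lexicographically larger. Let $L$ and $U$ be the current minimum and maximum values.

\medskip\noindent
{\it Case {\rm I}: Some good is unassigned.} Give it to a poorest agent $p$, whose value then exceeds $L$. Unassign goods of $p$ one at a time, as long as some removal leaves her above $L$. Now every value is at least $L$, and deleting any good from any bundle leaves its owner with at most $L$. So the result is admissible. The value of $p$ has increased and no other bundle has changed. Hence the sum has increased and the cutoff has not decreased.

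\medskip\noindent
{\it Case {\rm II}: All goods are assigned.} Then there is a chores violation, that is, $z<U$. Let $r$ be a richest agent. We have $r\ne k$, since $v_k(A_k)\le z$. Move $c$ to $r$, and put $L'=\min\{L,\,U-d_r(\{c\})\}$. All values are now at least $L'$. Deleting a good of $r$ left her with at most $L$ before the move, so it still does. It also leaves her with at most her new value $U-d_r(\{c\})$, and hence with at most $L'$. For every other agent, unassign goods one at a time, as long as some removal leaves her above $L'$. The result is admissible, and its cutoff is $U>z$.

\medskip
Each step takes polynomial time. Both entries of the pair are integers of pseudo-polynomial magnitude, which bounds the number of steps.
\end{proof}

\section{Nonexistence of \eqx{} Allocations}
\label{sec:negative}

This section shows that the hypotheses of Theorems~\ref{thm:main},~\ref{thm:two}, and~\ref{thm:single} are needed. The first two constructions use the monotone functions in Table~\ref{table:f}, defined on three goods $h,g_1,g_2$.

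\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
 & $\emptyset$ & $\{g_1\}$ & $\{g_2\}$ & $\{h\}$ & $\{h,g_1\}$ & $\{h,g_2\}$ & $\{g_1,g_2\}$ & $\{h,g_1,g_2\}$ \\ \hline
$f_{\rm a}$ & 0 & 22 & 22 & 40 & 42 & 42 & 44 & 44 \\ \hline
$f_{\rm b}$ & 0 & 22 & 0 & 0 & 22 & 40 & 44 & 44 \\ \hline
\end{tabular}
\caption{A submodular function $f_{\rm a}$ and a weakly well-layered function $f_{\rm b}$.}
\label{table:f}
\end{table}

The function $f_{\rm a}$ is a coverage function, and hence submodular: $g_1$ and $g_2$ cover disjoint sets of $22$ points, and $h$ covers $20$ points of each set. The function $f_{\rm b}$ is weakly well-layered. Indeed, the only greedy order of all three goods is $g_1,g_2,h$, whose prefixes are optimal, and the condition is automatic for smaller sets.

\subsection{Identical Separable Valuations}

\begin{theorem}
\label{thm:identical}
For every $n\ge3$, there is an instance with $n$ identical separable valuations, three goods, and two chores that admits no \eqx{} allocation.
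\end{theorem}
\begin{proof}
Every agent has benefit function $f_{\rm a}$. Either chore alone costs $9$, and the two together cost $43$. We find a violation in every allocation.

Suppose that one agent holds both chores. If she lacks $g_1$ or $g_2$, her value is at most $-1$. The owner of the missing good retains at least $0$ after deleting it, which is a goods violation. So assume that she holds $g_1$ and $g_2$, and has value $1$. If she also holds $h$, then deleting $h$ leaves her with $1$, while all others have $0$. If another agent holds $h$, that agent has value $40$, while deleting a chore raises the first agent only to $35$.

Now suppose that two different agents hold the chores. The owner of $h$ has value at least $31$. To avoid a chores violation, each chore holder needs a benefit of at least $31$. So one of them holds $h$, and the other holds $g_1$ and $g_2$. Deleting $g_2$ leaves the latter with $22-9=13$, while a third agent has an empty bundle. This is a goods violation.
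\end{proof}

\subsection{A Single Nonadditive Function}

\begin{theorem}
\label{thm:tight}
There are separable instances with three agents and two chores that admit no \eqx{} allocation, in which $b_2,b_3,d_1,d_2,d_3$ are additive and $b_1$ is {\rm (a)} submodular, or {\rm (b)} weakly well-layered.
\end{theorem}
\begin{proof}
There are three \emph{large} goods $e_1,e_2,e_3$, three \emph{small} goods $h,g_1,g_2$, and two chores $c_1,c_2$. Table~\ref{table:tight} gives the values. They are additive, except that agent $1$ values her set of small goods by $f=f_{\rm a}$ in instance (a) and by $f=f_{\rm b}$ in instance (b).

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & each $e_j$ & $h$ & $g_1$ & $g_2$ & each $c_j$ \\ \hline
Agent 1 & $200$ & \multicolumn{3}{c|}{given by $f$} & $-9$ \\ \hline
Agent 2 & $225$ & $11$ & $0$ & $0$ & $-24$ \\ \hline
Agent 3, instance (a) & $226$ & $0$ & $2$ & $2$ & $-29$ \\ \hline
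Agent 3, instance (b) & $226$ & $0$ & $4$ & $0$ & $-29$ \\ \hline
\end{tabular}
\caption{The two instances of Theorem~\ref{thm:tight}.}
\label{table:tight}
\end{table}

In (a), the function $b_1$ is a sum of submodular functions. In (b), it is weakly well-layered. To see this, note that $200>44$. So a greedy order lists the available large goods first, and an optimal set of a given cardinality contains as many large goods as possible. The claim then follows from the property for $f_{\rm b}$.

Assume that $\alloc$ is an \eqx{} allocation in either instance. Each agent holds exactly one large good. Otherwise, some agent retains at least $200-58$ after deleting a large good, while another agent has at most $44$. From now on we subtract $200$ from all values. Write $a_i=b_i(A_i\cap G)-200$ and $u_i=v_i(A_i)-200$. Then
\[
a_1\le22\ \text{ or }\ 40\le a_1\le44,\qquad a_2\in\{25,36\},\qquad 26\le a_3\le30,
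\]
and $a_2=36$ exactly when agent $2$ holds $h$. We consider every placement of the chores.

\medskip\noindent
{\it Case {\rm I}: Agent $2$ or agent $3$ holds both chores.} Deleting a chore leaves this agent with at most $12$. The other of the two agents has value at least $25$, so there is a chores violation.

\medskip\noindent
{\it Case {\rm II}: Agent $1$ holds both chores.} By~\eqref{eq:chores}, $u_2\le a_1-9\le35$. So agent $2$ does not hold $h$, and $u_2=25$. Agent $3$ holds no small good, since deleting it would leave her with at least $26>u_2$. Hence agent $1$ holds $h$. If she also holds $g_1$ and $g_2$, deleting $h$ leaves her with $44-18=26>u_2$. Otherwise $u_1\le42-18=24$, and agent $2$ holds a small good whose deletion leaves her with $25>u_1$. Either way there is a goods violation.

\medskip\noindent
{\it Case {\rm III}: Agents $1$ and $2$ hold one chore each.} By~\eqref{eq:chores}, $a_1\ge u_3\ge26$. So $a_1\ge40$ and $u_1\ge31$. By~\eqref{eq:chores} again, $a_2\ge u_1$, so agent $2$ holds $h$ and $u_2=12$. To reach $a_1\ge40$ without $h$, agent $1$ must hold $g_1$ and $g_2$. Deleting $g_2$ leaves her with $22-9=13>u_2$, a goods violation.

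\medskip\noindent
{\it Case {\rm IV}: Agents $1$ and $3$ hold one chore each.} By~\eqref{eq:chores}, $a_1\ge u_2\ge25$. So $a_1\ge40$ and $u_1\ge31>a_3$. This is a chores violation for agent $3$.

\medskip\noindent
{\it Case {\rm V}: Agents $2$ and $3$ hold one chore each.} By~\eqref{eq:chores}, $a_1=u_1\le a_3\le30$. Partition the small goods into
\[
X=\{g_1,g_2\},\ Y=\{h\}\ \text{ in (a)},\qquad X=\{g_1\},\ Y=\{h,g_2\}\ \text{ in (b)}.
\]
In both instances $f(Y)=40$, and $f$ vanishes on the proper subsets of $Y$. Deleting a small good leaves agent $1$ with at least $0$, and agent $2$ with at least $25-24=1$. If agent $3$ lacks a good of $X$, then $u_3\le28-29=-1$, and the owner of that good has a goods violation. So agent $3$ holds all of $X$. Since $a_1\le30$, the small goods of agent $1$ form a proper subset of $Y$, and thus $u_1=0$. Some good of $Y$ is held by agent $2$ or agent $3$. Deleting it leaves agent $2$ with at least $1$, or agent $3$ with $30-29=1$. This is a goods violation.

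\medskip
Every case gives a contradiction.
\end{proof}

\subsection{Nonseparable Valuations}

\begin{theorem}
\label{thm:nonsep}
There is an instance with two identical objective valuations, two goods, and one chore that admits no \eqx{} allocation. The common valuation is submodular and weakly well-layered.
\end{theorem}
\begin{proof}
Goods $g_1$ and $g_2$ are worth $2$ and $3$, and the chore $c$ is worth $-1$. Values add, except that $g_2$ is worthless in the presence of $c$. Thus
\[
v(\{g_1,g_2\})=5,\qquad v(\{g_1,c\})=1,\qquad v(\{g_2,c\})=-1,\qquad v(M)=1.
\]
This valuation is objective. It is submodular, since it is additive apart from a penalty of $3$ for holding both $g_2$ and $c$. The only greedy order of $M$ is $g_2,g_1,c$, whose prefixes are optimal, so it is weakly well-layered.

Consider the bundle that contains $c$. If it is $\{c\}$ or $\{g_2,c\}$, its value is $-1$, and the other agent retains at least $0$ after deleting $g_1$. If it is $\{g_1,c\}$, deleting $c$ gives $2$, while the other agent has $3$. If it is $M$, deleting $g_2$ leaves $1$, while the other agent has $0$. So every allocation has a violation.
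\end{proof}

\begin{remark}
None of these examples depends on zero marginal values. The perturbation in Claim~\ref{claim:perturb} makes all marginal values nonzero and creates no new \eqx{} allocation. It also preserves every property of the valuations stated in Theorems~\ref{thm:identical},~\ref{thm:tight}, and~\ref{thm:nonsep}.
\end{remark}

\section{Conclusion and Future Work}
Under additive valuations, agreement on the signs of the items is enough to guarantee an \eqx{} allocation. The guarantee extends to benefits and costs that are submodular and weakly well-layered, and it fails if either property, or separability, is given up. For arbitrary monotone benefits and costs, it holds with two agents or one chore, and fails with three agents and two chores.

The main remaining question is computational. Our bound on the running time of Algorithm~\ref{alg:trim} is exponential in the number of distinct marginal values. Can an \eqx{} allocation be found in polynomial time under all additive objective valuations? Even a pseudo-polynomial algorithm for an arbitrary number of agents would be of interest.

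\end{document}
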